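\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\score{{\rm sc}}

\title{Species tree estimation under duplication, loss and coalescence: inconsistency of quartet methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the standard model of gene duplication, loss and coalescence (DLCoal), the quartet methods ASTRAL-one and ASTRAL-multi are held to be statistically consistent, and the consistency of ASTRAL-Pro has been an open problem. We prove that none of the three is consistent, for any positive duplication and loss rates. The first two fail on an ultrametric tree with five species, as does the practice of keeping only single-copy families. This contradicts published theorems, and we locate the faulty step. ASTRAL-Pro fails even when given the true root and correct duplication tags. With its own tags it also fails in the absence of incomplete lineage sorting. Finally, we give a sample complexity bound for ASTRAL-one that holds above a threshold branch length, and we show that this threshold has the right order when the rates are small.
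\end{abstract}

\section{Introduction}

The genealogy of a gene family can differ from the tree of the species that carry it. Two major causes are incomplete lineage sorting (ILS) and gene duplication and loss (GDL)~\cite{Mad}. Summary methods estimate the species tree from many discordant gene trees. The basic guarantee asked of such a method is statistical consistency: with enough error-free gene trees, it should return the true tree.

For ILS alone, modeled by the multispecies coalescent~\cite{RY}, the most likely unrooted gene tree on four species agrees with the species tree~\cite{ADR}. The quartet method ASTRAL~\cite{astral} is therefore consistent, and its sample complexity is known~\cite{SRM}.

For GDL alone, modeled by a birth--death process~\cite{ALS}, a species may carry several copies of a gene. One can sample one copy per species (ASTRAL-one) or use all copies (ASTRAL-multi)~\cite{RSM,Yan}. Both options are consistent~\cite{LMWR}. The widely used ASTRAL-Pro~\cite{pro} instead tags the vertices of each gene tree as duplications or speciations and counts only quartets that appear orthologous. It is consistent under GDL if the gene trees are correctly rooted and tagged~\cite{pro}.

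The DLCoal model of Rasmussen and Kellis~\cite{RK} combines the two processes. Under this model, Markin and Eulenstein~\cite{ME} stated that ASTRAL-one is consistent. Hill, Legried and Roch~\cite{HLR} stated the same for ASTRAL-multi and gave a sample complexity bound for ASTRAL-one. The consistency of ASTRAL-Pro under DLCoal, and under GDL with inferred tags, was left open in~\cite{pro}; see also~\cite{Par}.

We show that all of these methods are inconsistent under DLCoal. There are two separate causes. First, DLCoal conditions all lineages of a new duplicate to coalesce before the duplication, and this makes the genealogy of four sampled genes depend on how many other genes are present. Second, the tags of ASTRAL-Pro select quartets in a way that depends on their topology. Either effect favors one resolution of a polytomy over the others. As in Felsenstein's analysis of parsimony~\cite{Fel}, a short enough internal branch cannot overcome such a bias.

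Section~\ref{s:background} gives the model, the methods and the results. Section~\ref{s:first} contains three preliminary lemmas. The inconsistency results are proved in Sections~\ref{s:one} and~\ref{s:pro}, and the sample complexity bound in Section~\ref{s:sample}.

\section{Background and main results}\label{s:background}

\subsection{Problem and model}

The data are $k$ independent gene tree topologies, known without error, whose leaves are labeled by species. The goal is to find the unrooted topology of the species tree $T$. This tree is rooted and binary, with $n$ leaves and edge lengths in coalescent units. As in~\cite{ME,HLR}, it has a \emph{stem} edge above its root.

\paragraph{Model} Under DLCoal~\cite{RK}, a gene tree is drawn as follows.
\begin{enumerate}
\item \emph{Locus tree.} One gene copy starts at the top of the stem. Copies move toward the leaves, each duplicating at rate $\lambda$ and dying at rate $\mu$, independently. At a speciation, each copy passes to both children. At a duplication, a fair coin designates one of the two new edges as the \emph{daughter} and the other as the \emph{mother}. We call duplications and losses \emph{events}, and their record the \emph{history} $H$. Deleting the lines that reach no leaf gives the locus tree.
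\item \emph{Gene tree.} One lineage starts at each leaf of the locus tree and moves upward. Any two lineages in the same edge merge at rate $1$, and this continues above the stem. The process is conditioned on a single lineage arriving at the top of every daughter edge.
\end{enumerate}
Cutting the locus tree at the tops of the daughter edges divides it into \emph{pieces}. Each piece cut off in this way feeds one lineage into the piece above it. By the Markov property, the pieces evolve independently given $H$. The root piece is unconditioned. Every other piece is a \emph{bounded} coalescent, conditioned to end with one lineage.

When the mother side of a duplication dies out, one may keep or drop the condition on the daughter. Our proofs apply to both conventions. The model of~\cite{RK} also lets the merger rate depend on the edge, through the population size. We use this freedom only where we say so. Throughout, $\rho=\lambda+\mu$.

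\paragraph{Species tree estimation methods} Each method assigns a score $\score(AB|CD)$ to each gene tree and each quartet topology on four species. It returns the tree whose quartets have the largest total score over all gene trees. We consider exact maximization.
\begin{itemize}
\item \emph{ASTRAL-multi} counts the choices of copies $a,b,c,d$ from $A,B,C,D$ that display $ab|cd$.
\item \emph{ASTRAL-one} does the same after keeping one uniformly random copy of each species present.
\item \emph{Single-copy ASTRAL} does the same but uses only the families with exactly one copy in every species.
\item \emph{ASTRAL-Pro}~\cite{pro} takes a rooted gene tree whose internal vertices are tagged as duplications or speciations. A vertex may be a speciation only if its two children have disjoint species sets. Four leaves from distinct species form a \emph{speciation quartet} if the most recent common ancestor (MRCA) of every three of them is a speciation. Their \emph{anchor} is the MRCA of $a,b,c$ if they form $(((a,b),c),d)$, and the MRCA of all four if they form $((a,b),(c,d))$. Speciation quartets on the same species with the same anchor form a \emph{class} and share a topology. The score counts classes.
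\end{itemize}

ASTRAL-Pro infers tags by \emph{overlap}: a vertex is a duplication exactly when the species sets of its children intersect. Such a vertex costs $1$ if the two sets are equal, $2$ if one strictly contains the other, and $3$ otherwise. Speciations cost $0$. The inferred root is an edge of minimum total cost. We break ties uniformly at random, and treat other rules in Section~\ref{s:pro}.

Two genes are \emph{orthologs} if their MRCA in the locus tree is a speciation. Call a tagging \emph{correct} if it marks a vertex as a speciation whenever all pairs of genes with that MRCA are orthologs. This is a minimal requirement, and our result holds for every definition of true tags that meets it.

A method \emph{fails} on $T$ if some other topology has a strictly larger expected score than $T$. By the law of large numbers, it then almost surely returns a wrong tree for all large $k$. In our examples every single-copy topology has positive probability. So the conclusion also holds when the search is restricted to bipartitions seen in the gene trees.

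\subsection{Statement of main results}

\begin{theorem}[Inconsistency of ASTRAL-one and ASTRAL-multi]\label{t:one}
Assume the DLCoal model.
\begin{itemize}
\item[(a)] For all $\lambda,\mu>0$, there is an ultrametric species tree with five leaves on which ASTRAL-one, ASTRAL-multi and single-copy ASTRAL all fail.
\item[(b)] For all $\lambda>0$ and $\mu\ge0$, there is a species tree with four leaves on which ASTRAL-one and ASTRAL-multi fail.
\end{itemize}
\end{theorem}

This contradicts Theorems 1, 3 and 4 of~\cite{HLR} and Theorems 1 and 2 of~\cite{ME}, in the numbering of the arXiv versions. Both papers treat the genealogy of four sampled genes as if it did not depend on the other genes. In~\cite[Section 3]{ME}, the conditioning is applied to the four sampled lineages alone. In~\cite{HLR}, the assumption enters through the symmetries asserted in Lemmas 5(a) and 11. It is valid for the ordinary coalescent, but Lemma~\ref{l:bounded} below shows that it is false for the bounded one.

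No better way of assembling the sampled quartets can remove the problem.

\begin{cor}[Non-identifiability from sampled quartets]\label{c:nonid}
For all $\lambda>0$ and $\mu\ge0$, there are two four-leaf species trees with different unrooted topologies under which the quartet sampled by ASTRAL-one displays each of the three topologies with the same probability.
\end{cor}

ASTRAL-Pro fails for a different reason, which does not involve the bounded coalescent.

\begin{theorem}[Inconsistency of ASTRAL-Pro]\label{t:pro}
Assume the DLCoal model with any $\lambda>0$ and $\mu\ge0$. In each of the following settings, there is a four-leaf species tree on which ASTRAL-Pro fails:
\begin{itemize}
\item[(a)] it is given the true root and correct tags of every gene tree;
\item[(b)] it infers the roots and tags itself.
\end{itemize}
The tree can be chosen ultrametric if two population sizes are allowed.
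\end{theorem}

\begin{theorem}[Inconsistency without ILS]\label{t:gdl}
Assume GDL alone, so that the gene tree equals the locus tree. There are rates and a four-leaf species tree on which ASTRAL-Pro with overlap tags fails. This holds both with true roots and with inferred roots. Under DLCoal, there are such examples in which every edge is as long as desired.
\end{theorem}

Our last result recovers a guarantee for ASTRAL-one. Let $f$ be the length of the shortest internal edge, and let $\Delta$ be the largest distance from the top of the stem to a leaf.

\begin{theorem}[Sample complexity above a threshold]\label{t:safe}
Assume the DLCoal model.
\begin{itemize}
\item[(a)] Suppose that
\[
g:=(1-e^{-f})\,e^{-4\rho\Delta}-4\lambda\rho\Delta^2e^{2\lambda\Delta}>0 .
\]
Then ASTRAL-one returns $T$ with probability at least $1-\delta$ whenever $k\ge 2g^{-2}\log(n^4/\delta)$.
\item[(b)] There are a constant $c>0$ and a four-leaf tree, with all lengths other than $f$ fixed, on which ASTRAL-one fails whenever $0<\lambda\le\rho\le c$ and $0<f\le c\lambda\rho$.
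\end{itemize}
\end{theorem}

Thus, at bounded depth and small rates, the branch length that guarantees consistency has order exactly $\lambda(\lambda+\mu)$.

\section{First step: polytomies and the bounded coalescent}\label{s:first}

\subsection{Reduction to a polytomy}

Every score above is bounded by a polynomial in the number of events.

\begin{lemma}\label{l:cont}
Expected scores are continuous functions of the rates and edge lengths, including at length zero. This holds under DLCoal and under GDL alone.
\end{lemma}
\begin{proof}
Describe a history by its combinatorial type and by the positions of its events as fractions of the edge lengths. Its density is continuous in the parameters. The density tends to zero if an event lies on an edge whose length tends to zero. For any other history, the daughter edges have positive length in the limit. The probability of a gene tree topology is then a ratio of two multispecies coalescent probabilities, both continuous, with a positive denominator. Under GDL alone the topology is determined by the history. Finally, the moments of the number of events are bounded locally uniformly in the parameters, so the scores are uniformly integrable.
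\end{proof}

Under DLCoal, an edge of length zero can be contracted. It therefore suffices to find a tree with a polytomy at which one resolution has a larger expected score than another. The method then fails on the losing resolution, provided that the new edges are short enough.

\subsection{Exchanging two copies}

Fix species $A,B,C,D$ and let $R$ be the MRCA of $A,B,C$. Number the gene copies present at $R$ as $1,\dots,I$. Let $n_X(i)$ be the number of copies in species $X$ that descend from copy $i$, and let $N_X$ be the total number of copies in $X$. Define
\[
\Gamma(H)=\sum_{a,b,c,d}\big(\P[ab|cd\mid H]-\P[ac|bd\mid H]\big),
\]
where the sum runs over all copies in the four species.

Given $H$ and the genealogy below a vertex, the lineages that enter the same copy at that vertex are \emph{exchangeable} above it. Indeed, this is true without the conditioning, and the conditioning involves only numbers of lineages.

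\begin{lemma}\label{l:swap}
Suppose that $n_B(i)n_C(j)=n_B(j)n_C(i)$ for all $i,j$, as is the case when $I\le1$.
\begin{itemize}
\item[(a)] If the four species form $((A,B),(C,D))$ or $(((A,B),C),D)$, then $\Gamma(H)\ge0$. In the second case, also
\[
\Gamma(H)\le 2\sum_{a,b,c,d}\P[a,b\text{ merge below }R\mid H].
\]
\item[(b)] If $A,B,C$ lie below three different children of $R$ and $D$ is not below $R$, then $\Gamma(H)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
By hypothesis, there is a bijection $(b,c)\mapsto(b',c')$ of the pairs of copies from $B$ and $C$ such that $c'$ has the same ancestor at $R$ as $b$, and $b'$ has the same ancestor as $c$. Fix $a$ and $d$, condition on the genealogy below $R$, and compare the probabilities of $ab|cd$ and $ac'|b'd$.

If $a,b$ or $c,d$ have merged below $R$, the first probability is $1$. If $a,b'$ or $c',d$ have merged, the second is $0$. Otherwise each quadruple consists of four distinct lineages, and the two probabilities are equal by exchangeability. Summing gives (a), since in the caterpillar case $d$ does not pass through $R$. In (b) none of these mergers is possible.
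\end{proof}

\subsection{The bounded coalescent on short edges}

The next lemma is the source of the bias in Theorem~\ref{t:one}. For the bounded coalescent in general see~\cite{Car}, and for its limit under a small bound see~\cite{LS}.

\begin{lemma}\label{l:bounded}
Fix $m\ge2$ and $u>0$. Let $m$ lineages pass through a tree of total length $O(\eps^2)$ up to a vertex $R$, and then along an edge of length $\eps$ up to a vertex $S$. One more lineage joins at $S$. Condition all $m+1$ lineages to merge within time $u\eps$ above $S$. As $\eps\to0$, the probability that two given lineages among the first $m$ merge below $S$ tends to
\[
p(m,u)=\frac{2}{2+(m+1)u}.
\]
\end{lemma}
\begin{proof}
A genealogy that meets the condition has $m$ mergers. Its unconditioned density, with respect to Lebesgue measure on the merger times, is $e^{-O(\eps)}$. So the conditioned law is asymptotically uniform.

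The genealogies with no merger below $R$, and in which $j$ of the first $m$ lineages remain at $S$, have volume
\[
\frac{\eps^{m-j}}{(m-j)!}\prod_{i=j+1}^{m}\binom i2\;\cdot\;\frac{(u\eps)^j}{j!}\prod_{i=2}^{j+1}\binom i2
=c_m\,\eps^m\,j(j+1)\binom mj u^j ,
\]
where $c_m>0$ depends only on $m$. Those with a merger below $R$ have volume $O(\eps^{m+1})$ and are negligible. Given $j$, the two given lineages are still distinct at $S$ with probability
\[
\prod_{i=j+1}^m\Big(1-\frac{2}{i(i-1)}\Big)=\frac{(m+1)(j-1)}{(m-1)(j+1)} .
\]
The limiting probability that they are distinct is therefore
\[
\frac{m+1}{m-1}\cdot\frac{\sum_j j(j-1)\binom mj u^j}{\sum_j j(j+1)\binom mj u^j}
=\frac{(m+1)u}{(m-1)u+2(1+u)}=1-p(m,u).\qedhere
\]
\end{proof}

Put $P_m=\int_0^1p(m,u)\,du$. All that we need is that $P_m$ is strictly decreasing in $m$.

\section{Proof of inconsistency for ASTRAL-one and ASTRAL-multi}\label{s:one}

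\subsection{Two trees with a polytomy}

Let $h=\eps^2$. In both trees the root $S$ has a stem of length $\eps$. Its children are a leaf $D$, at distance $\eps+h$, and a vertex $R$, at distance $\eps$. The vertex $R$ has three children, two of which are leaves $A$ and $B$ at distance $h$.
\begin{itemize}
\item In $T_4$, the third child is a leaf $C$ at distance $2h$.
\item In $T_5$, the third child is at distance $h/2$ and is the parent of two leaves $C,C'$, each at distance $h/2$ from it. We call it the \emph{cherry}. The tree $T_5$ is ultrametric.
\end{itemize}
Define the bias
\[
\beta=\E[\score(AB|CD)-\score(AC|BD)]=\E[w\,\Gamma(H)].
\]
Here $w=1$ for ASTRAL-multi and $w=1/(N_AN_BN_CN_D)$ for ASTRAL-one, with $w=0$ if a species is missing. For single-copy ASTRAL, $w$ is the indicator that the family is single-copy. For the first two methods, let $w_+$ and $w_-$ be the values of $w$ when three of the four species have two copies and the fourth has three copies or one copy, respectively. Both are positive.

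\begin{prop}[Bias at a polytomy]\label{p:bias}
As $\eps\to0$, for ASTRAL-one and ASTRAL-multi,
\begin{align}
\beta&=\lambda\big[\lambda w_+(P_3-P_4)+\mu w_-(P_2-P_3)\big]\eps^3+o(\eps^3)&&\text{on }T_4,\label{e:T4}\\
\beta&=\tfrac12\lambda\mu\,w_-(P_2-P_3)\,\eps^3+o(\eps^3)&&\text{on }T_5.\label{e:T5}
\end{align}
For single-copy ASTRAL,
\begin{equation}
\beta=\tfrac12\lambda\mu^4(P_2-P_3)\,\eps^8+o(\eps^8)\qquad\text{on }T_5.\label{e:sc}
\end{equation}
\end{prop}

Call an edge or an event \emph{lower} if it is below $R$, and \emph{upper} otherwise. Let $U=O(\eps)$ and $V=O(h)$ be the total upper and lower lengths. Explore the edges one at a time from the top. The $i$-th event then occurs at rate at most $i\rho$, so
\begin{equation}\label{e:count}
\P[\text{exactly $j$ upper and $l$ lower events}]\le\binom{j+l}{j}(\rho U)^j(\rho V)^l .
\end{equation}
Consequently, the histories with at least $j$ upper and at least $l$ lower events contribute $O(\eps^jh^l)$ to $\beta$.

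\subsection{Two ancestral copies}

Suppose that the only upper event is a duplication above $R$, possibly followed by a loss on the edge to $D$. Then $I=2$. Let copy $1$ be the daughter and copy $2$ the mother.

Take leaves $x,y,z$ below three different children of $R$, with $x,y$ descending from copy $i$ and $z$ from the other copy. Set
\[
\theta_i=\sum_d\big(\P[xy|zd\mid H]-\P[xz|yd\mid H]\big).
\]
By exchangeability, $\theta_i$ does not depend on the choice of $x,y,z$.

Now consider the terms of $\Gamma(H)$ for a triple $(a,b,c)$. They sum to $0$ if $b$ and $c$ descend from the same copy. They sum to $\theta_i$ if only $a,b$ descend from copy $i$, and to $-\theta_i$ if only $a,c$ do. Hence
\begin{equation}\label{e:det}
\Gamma(H)=\big(n_B(1)n_C(2)-n_B(2)n_C(1)\big)\big(n_A(1)\theta_1-n_A(2)\theta_2\big).
\end{equation}
There are two possible locations for the duplication.

\paragraph{Duplication on the edge $SR$} Suppose that it is at distance $s$ above $R$ and that $D$ has one copy. Two lineages in the daughter must merge before they meet $z$ or $d$, so $\theta_1=1$. Two lineages in the mother merge below the duplication with probability $1-e^{-s}$, and otherwise they are exchangeable with $z$. So $\theta_2=1-e^{-s}$. Neither value depends on the lower events.

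\paragraph{Duplication on the stem} Suppose that it is at distance $u\eps$ above $S$, with $0<u<1$.

If $d$ is on the same side of the duplication as $z$, then one of the pairs $\{x,y\}$ and $\{z,d\}$ merges within the daughter piece. The term of $d$ in $\theta_i$ is then $1$.

If $d$ is on the same side as $x$ and $y$, its term is the probability $p_i$ that $x$ and $y$ merge below $S$. Indeed, if they do not, then $x,y,d$ are exchangeable at $S$. The mother lies in the root piece, so Lemma~\ref{l:bounded} gives
\begin{equation}\label{e:p}
p_2=1-e^{-\eps},\qquad p_1=p(m,u)+o(1).
\end{equation}
Here $m$ is the number of lineages that start below $R$ in the piece of copy $1$. Only $p_1$ depends on the lower events.

\subsection{Proof of Proposition~\ref{p:bias}}

\begin{proof}[Proof of \eqref{e:T4} and \eqref{e:T5}]
By Lemma~\ref{l:swap}(b), $\Gamma(H)=0$ unless there are both a duplication above $R$ and a lower event. By \eqref{e:count}, histories with any further event contribute $O(\eps^4)$. So assume that these two events are the only ones.

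By \eqref{e:det}, the lower event matters only if it lies on the path from $R$ to $B$ or from $R$ to $C$. In that case $n_A\equiv1$. Put $\sigma=1$ if the lower event is a duplication and $\sigma=-1$ if it is a loss. For an event on the path to $B$, the first factor in \eqref{e:det} is $\sigma$ if the event is below copy $1$, and $-\sigma$ if it is below copy $2$. For the path to $C$ the signs are reversed. The two placements have the same density and the same weight $w$, so we add their contributions.

If the upper duplication is on $SR$, the two contributions cancel. If it is on the stem, then $\theta_1-\theta_2=p_1-p_2$. Let $r$ be the number of species below $R$. By \eqref{e:p}, the sum of the two values of $\Gamma$ for an event on the path to $B$ is
\[
\sigma\big(p(m,u)-p(r,u)\big)+o(1),
\]
and for the path to $C$ it is the negative of this. The value of $m$ is as follows.
\begin{itemize}
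\item For a duplication, $m=r+1$. This includes a duplication on the edge above the cherry, because the new daughter piece supplies just one lineage.
\item For a loss on a pendant edge, $m=r-1$.
\item For a loss on the edge above the cherry, $m=r-2$.
\end{itemize}
The stem duplication has density $\lambda\eps\,du$, and the probability of no other event tends to $1$. We integrate using bounded convergence.

On $T_4$ we have $r=3$, and the two paths have lengths $h$ and $2h$. Therefore
\[
\beta=\lambda\eps\,(h-2h)\big[\lambda w_+(P_4-P_3)+\mu w_-(P_3-P_2)\big]+o(\eps^3),
\]
which is \eqref{e:T4}.

On $T_5$ we have $r=4$, and both paths have length $h$. The duplications cancel, and so do the losses on the lower halves of the two paths. The losses on the upper halves leave
\[
\beta=\lambda\eps\cdot\mu\frac h2\,w_-\big[(P_4-P_3)-(P_4-P_2)\big]+o(\eps^3),
\]
which is \eqref{e:T5}.
\end{proof}

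\begin{proof}[Proof of \eqref{e:sc}]
Again we may assume $I\ge2$. A single-copy family then needs a loss in each of the three branches below $R$. Histories with at least four lower events, or at least three upper events, contribute $O(\eps h^4+\eps^3h^3)=O(\eps^9)$.

In the remaining histories $I=2$, and there is one loss on each of the three edges directly below $R$. The eight ways of assigning the surviving $A$, $B$ and cherry to the two copies have exactly the same probability. If only $A$ and $B$ survive in copy $i$, then $\Gamma=\theta_i$. If only $A$ and the cherry survive in copy $i$, then $\Gamma=-\theta_i$. In all other cases $\Gamma=0$.

Since $N_D=1$, the upper events are either a duplication on $SR$, or a duplication on the stem followed by a loss on the edge to $D$. The terms $\theta_i$ and $-\theta_i$ cancel exactly unless the duplication is on the stem, $i=1$, and $d$ survives in the daughter. In that case they sum to $p(2,u)-p(3,u)+o(1)$. Thus
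\[
\beta=\lambda\eps\cdot\mu\eps\cdot(\mu h)^2\cdot\mu\frac h2\cdot(P_2-P_3)+o(\eps^8).\qedhere
\]
\end{proof}

\subsection{Final analysis}

\begin{proof}[Proof of Theorem~\ref{t:one}]
For (a), fix $\eps$ so small that $\beta>0$ on $T_5$ for all three methods. The topologies
\[
(((A,B),(C,C')),D)\qquad\text{and}\qquad(((A,(C,C')),B),D)
\]
differ only on $\{A,B,C,D\}$ and $\{A,B,C',D\}$. By the symmetry between $C$ and $C'$, the expected score of the first exceeds that of the second by $2\beta$.

Resolve the polytomy according to the second topology, with a new edge of length $f$. Shorten the two edges below the new edge by $f$, so that the tree stays ultrametric. By Lemma~\ref{l:cont}, all three methods fail for small $f$. Part (b) follows in the same way from \eqref{e:T4}, with true topology $AC|BD$.
\end{proof}

The stem is not essential. One can attach an additional outgroup species at its top. For the quartets formed by that outgroup and three species below $R$, a duplication on the former stem behaves like one on $SR$, so the corresponding terms cancel as above.

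\section{Proof of inconsistency for ASTRAL-Pro}\label{s:pro}

In this section the species are $A,B,C,D$, and tags are assigned by overlap unless stated otherwise.

\subsection{Reduction to Yule--Harding trees}

\begin{lemma}\label{l:collapse}
Let $t_0$ be a gene tree containing at least two species. Obtain $t$ by replacing each leaf of $t_0$ with a rooted subtree whose leaves all belong to the species of that leaf. Then the scores of $t$ and $t_0$ have the same law, whether the root of $t_0$ is given or the roots are inferred.
\end{lemma}
\begin{proof}
If the root is on an edge of $t_0$, each added internal vertex costs $1$, and all other vertices keep their species sets. The classes of speciation quartets are unchanged.

It remains to rule out a root strictly inside an added subtree. Compare it with the root on the edge just above that subtree. Vertices outside the subtree have the same costs in the two rootings. The top vertex of the subtree now has the cost that the root had before. Its other internal vertices still cost at least $1$, and the new root costs $2$. So the total cost is strictly larger.
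\end{proof}

The Yule--Harding law on rooted trees is obtained by repeatedly merging a uniformly random pair of lineages. On $N$ labeled leaves it gives a tree probability
\begin{equation}\label{e:yule}
\frac{2^{N-1}}{N!}\prod_v\frac1{N_v-1},
\end{equation}
where $N_v$ is the number of leaves below the internal vertex $v$; see~\cite{Steel}.

For $\nu=(\nu_A,\nu_B,\nu_C,\nu_D)$, let $\Psi(\nu)$ be the mean of $\score(AB|CD)-\score(AC|BD)$ on a Yule--Harding tree with $\nu_X$ leaves from each species $X$. Each vertex anchors at most one class, so $|\Psi(\nu)|\le\sum_X\nu_X$. Moreover,
\begin{equation}\label{e:zero}
\Psi(\nu)=0\quad\text{unless all $\nu_X\ge1$ and at least two $\nu_X\ge2$.}
\end{equation}
Indeed, three species with one leaf each are exchangeable, which makes the three expected scores equal.

\begin{prop}[Bias on six leaves]\label{p:six}
The number $\kappa=\Psi(2,2,1,1)$ equals $8/675$ with the true root and $-23/225$ with the inferred root.
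\end{prop}
\begin{proof}
By the symmetry between $C$ and $D$, $\kappa$ is the mean of
\[
W=\score(AB|CD)-\tfrac12\big(\score(AC|BD)+\score(AD|BC)\big).
\]
Both $W$ and the costs are invariant under $A\leftrightarrow B$ and under $C\leftrightarrow D$.

There are $105$ unrooted trees on six leaves, of two shapes. Fifteen have three cherries, and we write them $(pq)(rs)(tu)$. Ninety are caterpillars, and we write them $(pq)rs(tu)$. Each has nine edges on which it can be rooted. We order these edges as below, where $(pq)$ denotes the edge above that cherry. The numbers underneath are $2700$ times the probability \eqref{e:yule} of the resulting rooted tree.
\[
\begin{array}{c|ccccccccc}
(pq)(rs)(tu)&p&q&(pq)&r&s&(rs)&t&u&(tu)\\
&2&2&8&2&2&8&2&2&8\\ \hline
(pq)rs(tu)&p&q&(pq)&r&\text{middle}&s&(tu)&t&u\\
&1&1&4&3&6&3&4&1&1
\end{array}
\]
The weights sum to $36$ for the first shape and $24$ for the second.

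Table~\ref{tab} lists all trees up to the two symmetries, with the cost and the outcome of each rooting. The symbol \texttt{+} means one class, of topology $AB|CD$, so that $W=1$. The symbol \texttt{-} means one class of another topology, so that $W=-1/2$. The symbol \texttt{0} means that there is no speciation quartet.

For example, root $(AB)BD(AC)$ on its third edge. This gives $((A,B),(B,(D,(A,C))))$. Only the root is a duplication, and it costs $2$. The only speciation quartet is the four-leaf subtree below the root, which displays $AC|BD$.

\begin{table}[ht]
\centering
\begin{tabular}{lrccrr}
Tree&Number&Costs&Outcomes&True root&Inferred root\\ \hline
$(AA)(BB)(CD)$&1&\texttt{332332222}&\verb|+++++++++|&$36$&$1$\\
$(AA)(BC)(BD)$&4&\texttt{554334334}&\verb|000--0--0|&$-4$&$-1/2$\\
$(AB)(AB)(CD)$&2&\texttt{442442111}&\verb|+++++++++|&$36$&$1$\\
$(AB)(AC)(BD)$&8&\texttt{442556556}&\verb|---000000|&$-6$&$-1/2$\\ \hline
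$(AA)CD(BB)$&2&\texttt{332222233}&\verb|---------|&$-12$&$-1/2$\\
$(AA)BB(CD)$&4&\texttt{443343333}&\verb|++++0++++|&$18$&$1$\\
$(AA)BC(BD)$&8&\texttt{443344433}&\verb|----000++|&$-5/2$&$1/4$\\
$(AA)CB(BD)$&8&\texttt{443333433}&\verb|------0--|&$-10$&$-1/2$\\
$(AB)CD(AB)$&4&\texttt{442232244}&\verb|++++0++++|&$18$&$1$\\
$(AB)AB(CD)$&8&\texttt{442554444}&\verb|+++00++++|&$15$&$1$\\
$(AB)BD(AC)$&16&\texttt{442555544}&\verb|---0000++|&$-1$&$-1/2$\\
$(AB)DB(AC)$&16&\texttt{442235544}&\verb|----000++|&$-5/2$&$-1/2$\\
$(AC)BB(AD)$&8&\texttt{445535544}&\verb|--00000--|&$-2$&$0$\\
$(AC)AB(BD)$&8&\texttt{445444544}&\verb|--0---0--|&$-8$&$-1/2$\\
$(AC)BA(BD)$&8&\texttt{445535544}&\verb|--00000--|&$-2$&$0$
\end{tabular}
\caption{The $105$ unrooted trees on $a,a',b,b',c,d$. ``True root'' is the weighted sum of $W$ over the nine rootings. ``Inferred root'' is the average of $W$ over the rootings of minimum cost.}\label{tab}
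\end{table}

Multiplying the ``True root'' column by the number of trees and summing gives $32$. So $\kappa=32/2700=8/675$ with the true root. For the ``Inferred root'' column, the corresponding sums are $-3$ over the first shape and $-7$ over the second. So $\kappa=(-3\cdot36-7\cdot24)/2700=-23/225$ with the inferred root.
\end{proof}

\subsection{The DLCoal case}

\begin{proof}[Proof of Theorem~\ref{t:pro}]
Start from a star tree with a stem of length zero. Give $A$ and $B$ pendant edges of length $h$, and give $C$ and $D$ pendant edges of length $h^2$. For the ultrametric version, give all four edges length $h$, and let lineages merge at rate $h^{-2}$ on the edges to $C$ and $D$.

Let $K_X$ be the number of lineages from species $X$ that reach the root. These four variables are independent. Above the root the lineages follow an unconditioned coalescent, so they form a Yule--Harding tree. By Lemma~\ref{l:collapse}, the expected difference of scores is $\E\Psi(K)$.

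As $h\to0$, for $X\in\{A,B\}$,
\[
\P[K_X=2]=\lambda h+O(h^2),\qquad \E[K_X;\,K_X\ge3]=O(h^2).
\]
For $X\in\{C,D\}$,
\[
\P[K_X=1]=1-O(h),\qquad \E[K_X;\,K_X\ge2]=O(h^2).
\]
In the ultrametric version, the last estimate holds because a single duplication leaves two unmerged lineages with probability at most $\lambda\int_0^h e^{-s/h^2}ds\le\lambda h^2$. With \eqref{e:zero}, these estimates give
\[
\E\Psi(K)=\kappa\lambda^2h^2+O(h^3).
\]

Fix $h$ so that $\E\Psi(K)$ has the sign of $\kappa$. Resolve the star into a balanced tree whose two internal edges and stem have a small length $f$. Choose the topology $AC|BD$ if the root is given, and $AB|CD$ if it is inferred. By Proposition~\ref{p:six} and Lemma~\ref{l:cont}, ASTRAL-Pro with overlap tags fails for small $f$. This proves (b).

For (a), note that with probability $1-O(f)$ every duplication is on a pendant edge. Then any two genes from different species are orthologs. A vertex whose children have disjoint species sets must be a speciation in any correct tagging, and every other vertex must be a duplication. So every correct tagging coincides with the overlap tagging. The exceptional histories contribute $o(1)$ as $f\to0$.
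\end{proof}

With constant population size, part (b) holds for every rule for breaking ties between roots. To see this, average the rule over the $24$ relabelings of the species. For the averaged rule, histories with events in at most one species contribute nothing, by symmetry. The term of order $h^2$ again comes from Table~\ref{tab}. The choice among optimal roots affects only the row $(AA)BC(BD)$, and it changes $\kappa$ by at most $8\cdot\frac34\cdot\frac{24}{2700}=\frac{12}{225}$. Hence the bias remains negative, and the original rule fails on some relabeling of the tree.

\subsection{The case without ILS}

\begin{proof}[Proof of Theorem~\ref{t:gdl}]
Take $\lambda=\mu=1$. Use a balanced tree with internal edges of length zero and a stem of length $\tau$. Its topology is $AC|BD$ if the root is given and $AB|CD$ if it is inferred. Give species $X$ a pendant edge of length $\tau/\xi_X$, where $\xi_A=\xi_B=\xi$ and $\xi_C=\xi_D=\xi^2$.

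A critical birth--death process survives for time $t$ with probability $1/(1+t)$. Given survival, its size is geometric with mean $1+t$. Condition on the number $I$ of copies at the root being positive, since otherwise all scores vanish. As $\tau\to\infty$, $I/\tau$ converges in law and in all moments to a standard exponential variable $Z$.

Let $K_X$ be the number of root copies with descendants in $X$. Given $I$, the $K_X$ are independent binomials with parameters $I$ and $1/(1+\tau/\xi_X)$. Their moments are bounded uniformly in $\tau$. They converge jointly in law to variables $K^*_X$ that, given $Z$, are independent and Poisson with means $\xi_XZ$.

The probability that some root copy has descendants in two species is $O(1/\tau)$. Outside this event, the gene tree consists of single-species subtrees attached to the genealogy of the surviving root copies. These copies are selected independently of the genealogy on the stem. Going up the stem, each merger among their ancestors involves a uniformly random pair, so their genealogy is Yule--Harding. By Lemma~\ref{l:collapse}, all scores are at most $\sum_XK_X$, and the expected difference of scores converges to $\E\Psi(K^*)$.

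Write $|\nu|=\sum_X\nu_X$. Then
\[
\P[K^*=\nu]=\frac{|\nu|!}{\prod_X\nu_X!}\cdot\frac{\xi^{\,\nu_A+\nu_B+2\nu_C+2\nu_D}}{(1+2\xi+2\xi^2)^{|\nu|+1}} .
\]
Among the vectors allowed by \eqref{e:zero}, only $(2,2,1,1)$ has exponent $8$, and all others have exponent at least $9$. Hence
\[
\E\Psi(K^*)=180\,\kappa\,\xi^8+O(\xi^9).
\]
Choose $\xi$ small and then $\tau$ large. The true topology now has the smaller expected score. By Lemma~\ref{l:cont}, this persists when the internal edges are given a small positive length. It also persists when $\mu$ is moved slightly away from $\lambda$.

Finally, pass to DLCoal, multiply all lengths by $M$, and divide both rates by $M$. The law of the locus tree topology does not change. For a fixed history, with probability tending to $1$ as $M\to\infty$, a single lineage reaches the top of every edge of the locus tree. The gene tree then equals the locus tree. By dominated convergence, ASTRAL-Pro fails for all large $M$.
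\end{proof}

\section{Proof of the sample complexity bound}\label{s:sample}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{t:safe}(a)]
Fix four species and one false topology on them. We can label the species so that they form $((A,B),(C,D))$ or $(((A,B),C),D)$ and the false topology is $AC|BD$. We show that the ASTRAL-one difference $\score(AB|CD)-\score(AC|BD)$ has mean at least $g$.

With probability at least $e^{-4\rho\Delta}$, there is no event on the paths from the top of the stem to these four species. Each of them then has one copy, and all four copies lie in the root piece. Their genealogy is an ordinary multispecies coalescent, so the difference has conditional mean at least $1-e^{-f}$~\cite{ADR}.

By Lemma~\ref{l:swap}(a), every other history contributes a nonnegative amount, unless $I\ge2$ and an event occurs on a path from one of the copies at $R$ to $B$ or $C$. If $R$ is at depth $t$, then
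\[
\E[I(I-1)]=2\lambda\int_0^te^{(\lambda-\mu)(2t-s)}\,ds\le2\lambda\Delta e^{2\lambda\Delta}.
\]
So the exceptional histories have probability at most
\[
2\rho\Delta\,\E[I;\,I\ge2]\le4\lambda\rho\Delta^2e^{2\lambda\Delta}.
\]
The difference always lies in $[-1,1]$, so its mean is at least $g$.

By Hoeffding's inequality, its sum over $k$ gene trees is nonpositive with probability at most $e^{-kg^2/2}$. There are fewer than $n^4$ false quartet topologies. If each scores less than the true topology on the same species, then $T$ is the unique maximizer. A union bound completes the proof.
\end{proof}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{t:safe}(b)]
Resolve $T_4$ by placing $A$ and $C$ below a new edge $e$ of length $f$. The true topology is $AC|BD$, and we must show that $\beta>0$. We keep $\eps$ fixed, as specified below, and let $\rho$ and $f$ be small. Constants may depend on $\eps$. There are four kinds of histories.

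\emph{A duplication above $R$ and exactly one other event.} These contribute $\lambda(\lambda J_1+\mu J_2)+O(\lambda\rho^2)$. The integrals $J_1$ and $J_2$ do not depend on the rates, and they are continuous in $f$ by the proof of Lemma~\ref{l:cont}. At $f=0$, the proof of \eqref{e:T4} gives, as $\eps\to0$,
\[
J_1\sim w_+(P_3-P_4)\eps^3,\qquad J_2\sim w_-(P_2-P_3)\eps^3 .
\]
Fix $\eps$ so that both are positive. For small $f$ and $\rho$, the contribution is then at least $c_1\lambda\rho$, for some $c_1>0$.

\emph{A duplication above $R$ and at least two other events.} These contribute $O(\lambda\rho^2)$, by the argument for \eqref{e:count} with one factor $\rho$ replaced by $\lambda$.

For the two remaining kinds, Lemma~\ref{l:swap}(a) applies with $B$ and $C$ interchanged. It bounds the absolute contribution of a history by twice the probability that the sampled $a$ and $c$ merge on $e$.

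\emph{No duplication above $R$.} A duplication on $e$ has probability $O(\lambda f)$. Without one, $e$ carries only the root piece, and $a,c$ merge on it with probability at most $f$. The contribution is $O(f)$.

\emph{A duplication above $R$ and no other event.} In the mother, $a$ and $c$ merge on $e$ with probability at most $f$. For the daughter we use Bayes' rule.
\begin{itemize}
\item Suppose that the duplication is on $SR$, at distance $s$ above $R$. The daughter condition has probability at least a constant times $s^2$. Given a merger on $e$, it has probability at most $s$. So the merger has conditional probability $O(\min\{1,f/s\})$.
\item Suppose that it is on the stem, at distance $s$ above $S$. The daughter condition has probability at least a constant times $s$, and at most $s$ given a merger on $e$. So the merger has conditional probability $O(f)$.
\end{itemize}
Integrating over $s$ gives a contribution of $O(\lambda f\log(1/f))$.

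Altogether,
\[
\beta\ge c_1\lambda\rho-O\big(\lambda\rho^2+f+\lambda f\log(1/f)\big).
\]
This is positive when $\rho\le c$ and $f\le c\lambda\rho$, for a small enough constant $c$.
\end{proof}

\subsection{Proof of Corollary~\ref{c:nonid}}

Consider trees of topology $(((A,C),B),D)$ with positive edge lengths, and let $\beta$ be the bias of ASTRAL-one. The proof of Theorem~\ref{t:one}(b) gives such a tree with $\beta>0$. If all edges have the same small length, then $g>0$, and the proof of Theorem~\ref{t:safe}(a) gives $\beta<0$.

By Lemma~\ref{l:cont}, some tree on the segment between these two has $\beta=0$. On that tree, $AB|CD$ and $AC|BD$ are sampled with equal probability. Interchanging the labels $B$ and $C$ swaps these two topologies and fixes $AD|BC$. It therefore changes the unrooted species tree and leaves all three probabilities unchanged.\qed

\section{Concluding remarks}

The consistency of quartet methods under ILS alone and under GDL alone does not carry over to DLCoal. Several qualifications are in order.

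The species tree itself remains identifiable, so the conclusion of~\cite[Theorem 2]{HLR} stands. For $\rho=0$ this is the result of~\cite{ADR}. For $\rho>0$ it follows from gene content, in the spirit of~\cite{HS}. If two species have their MRCA at depth $t$, then
\[
\frac{\E[N_XN_Y]}{\E[N_X]\,\E[N_Y]}=1+\rho\int_0^te^{-(\lambda-\mu)s}\,ds .
\]
The right-hand side is strictly increasing in $t$, so these ratios determine the tree.

The examples in Theorem~\ref{t:one} have short branches and small biases, and we do not claim that the effect is large in typical data. They also depend on the conditioning as defined in~\cite{RK}. In the variant where lineages are simply forced to merge within each daughter edge, with no effect on the edges below, $p_1$ does not depend on $m$ and our bias disappears. We make no claim against the arguments of~\cite{ME,HLR} for that variant. The proofs of Theorems~\ref{t:pro} and~\ref{t:gdl} apply to it unchanged.

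Several questions remain. Is there an absolute branch length above which ASTRAL-one is consistent for all rates and depths? Theorem~\ref{t:gdl} rules this out for ASTRAL-Pro with inferred tags. Can the score of ASTRAL-Pro be corrected so that it is unbiased at every polytomy? Finally, are any of these methods consistent under the multilocus multispecies coalescent~\cite{Li}, which models the fixation of new duplicates differently?

\end{document}
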